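\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\arabic*)},leftmargin=2.5em}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm b}}
\newcommand{\Amod}{A\text{-}\mathrm{mod}}
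\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cl}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tilting Completion in Dimensions Two and Three]
{Tilting Completion in Projective Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16D90; Secondary 16E35, 16G10, 16G20}
\keywords{tilting completion, pretilting module, presilting complex,
Boundedness Conjecture, t-structure, triangular algebra}

\begin{abstract}
Chang and Tang showed that, over a finite-dimensional algebra with $n$ simple
modules, a basic pretilting module with $n$ indecomposable summands need not be
tilting. We determine the least projective dimension in which this happens.
In projective dimension at most two, a basic pretilting module has at most $n$
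summands, and it is tilting if it has $n$. The analogous statement holds for
three-term presilting complexes.

In projective dimension three, the number of summands is not bounded by any
function of $n$. For every field and every $m$, we construct a triangular
algebra with four simple modules and a basic pretilting module with $m$
summands, all of the same dimension vector. Four is the least possible rank
among triangular algebras. In particular, the Boundedness Conjecture holds in
global dimension at most two and fails in global dimension three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tilting modules of projective dimension at most one go back to Brenner and
Butler \cite{BB} and to Happel and Ringel \cite{HR}. By a theorem of Bongartz
\cite{Bongartz}, they can be recognized among the self-orthogonal modules of
projective dimension at most one by counting indecomposable summands. Miyashita
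\cite{Miyashita} and Happel \cite{Happel87} allowed any finite projective
dimension. This paper determines how far the counting criterion extends to
their setting.

Let $A$ be a finite-dimensional algebra over an arbitrary field $k$. By an
$A$-module we mean a finite-dimensional left module. We write $|T|$ for the
number of non-isomorphic indecomposable summands of a module or complex $T$, and
we call $n=n(A)=|A|$ the \emph{rank} of $A$. Consider the following conditions
on a module $T$:
\begin{enumerate}[label=\textnormal{(T\arabic*)},leftmargin=3em]
  \item $\pd_AT<\infty$;
  \item $\Ext_A^i(T,T)=0$ for all $i>0$;
  \item the regular module $A$ has a finite coresolution by modules in
  $\add T$.
\end{enumerate}
The module is \emph{self-orthogonal} if it satisfies (T2), \emph{pretilting} if
it satisfies (T1) and (T2), and \emph{tilting} if it satisfies all three. A
complex $P\in\Kb(\proj A)$ is \emph{presilting} if $\Hom(P,P[i])=0$ for $i>0$,
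and \emph{silting} if also $\thick P=\Kb(\proj A)$. A pretilting module is
tilting exactly when its projective resolution is silting
\cite[Lemma~7.1]{CT}. The indecomposable summands of a basic silting complex
give a basis of $K_0(\proj A)$ \cite[Theorem~2.27]{AI}. An algebra is
\emph{triangular} if it is given by an acyclic quiver with admissible
relations; such an algebra is basic and quasi-hereditary.

\begin{problem}[The completion question $\mathrm{(C_m)}$]
Is every basic pretilting $A$-module $T$ with $|T|=m$ a direct summand of a
tilting module?
\end{problem}

For $m=n$ the question is whether $T$ itself is tilting. We also allow $m>n$,
where a positive answer means that no such $T$ exists. This is the case of
finite projective dimension of the \emph{Boundedness Conjecture}
\cite{Happel95}, which predicts $|T|\le n$ for all self-orthogonal modules.

Rickard and Schofield \cite{RS} answered the completion question positively for
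representation-finite algebras, and negatively for $m=1$ and $n=3$. Chang
\cite{Chang} proved $\mathrm{(C_n)}$ and $\mathrm{(C_{n-1})}$ for gentle
algebras. Chang and Tang \cite{CT} then disproved both statements for
quasi-hereditary $\mathbb C$-algebras. They turn a full-rank presilting complex
into a faithful module over a larger algebra, and apply this to the complex
which Kalck \cite{Kalck} obtained from Krah's phantom \cite{Krah}. Their
full-rank example has rank $13(N+1)$ and projective dimension at most $N$, where
$N$ is the length of that complex. More recently, Liu and Shen \cite{LS} found,
in characteristic zero, a non-full exceptional triple over a triangular algebra
of rank three. Suitable shifts of it form a presilting complex of length six,
which the method of \cite{CT} turns into a module example of rank $21$. None of
these examples has more than $n$ summands. The counterexample to the
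Auslander--Reiten conjecture in \cite{OpenAI} does give a self-orthogonal module
with more than $n$ summands, but its projective dimension is infinite.

Our first result shows that the counting criterion remains valid in projective
dimension two. No hypothesis on the algebra or the field is needed.

\begin{theorem}\label{thm:two}
Let $P\in\Kb(\proj A)$ be a basic presilting complex concentrated in degrees
$-2,-1,0$. Then the classes of its indecomposable summands are linearly
independent in $K_0(\proj A)$, and $P$ is silting if and only if $|P|=n(A)$.

In particular, a pretilting module $T$ with $\pd_AT\le2$ satisfies
$|T|\le n(A)$, with equality if and only if $T$ is tilting.
\end{theorem}

In the next dimension both the criterion and the bound fail.

\begin{theorem}\label{thm:three}
For every field $k$ and every $m\ge2$, there are a connected triangular
$k$-algebra $A$ of rank four and global dimension three, and pairwise
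non-isomorphic $A$-modules $T_1,\dots,T_m$ of projective dimension three, such
that
\[
  \dim_k\Hom_A(T_i,T_j)=1,
  \qquad
  \Ext_A^r(T_i,T_j)=0\quad(r>0)
\]
for all $i,j$. The modules $T_i$ all have the same dimension vector. No sum of
two or more of them is a direct summand of a tilting module.
\end{theorem}

Thus $\mathrm{(C_n)}$ holds for all modules of projective dimension at most $d$
if and only if $d\le2$. The next corollary describes the ranks in which we
obtain counterexamples. It includes faithful counterexamples to
$\mathrm{(C_{n-1})}$, which the construction in \cite[Section~7]{CT} does not
supply.

\begin{corollary}\label{cor:ranks}
Fix a field $k$.
\begin{enumerate}
  \item For all $n\ge4$ and $m\ge2$, some connected triangular $k$-algebra of
  rank $n$ has a basic pretilting module with $m$ summands and projective
  dimension three which has no tilting completion.
  \item If $n\ge5$ and $m\ge3$, the module can be chosen faithful.
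  \item The question $\mathrm{(C_n)}$ has a positive answer for all triangular
  $k$-algebras of rank $n$ if and only if $n\le3$.
\end{enumerate}
\end{corollary}

Enomoto \cite[Conjecture~5.9]{Enomoto} conjectured that a self-orthogonal module
with $|T|=n$ is Wakamatsu tilting, and Chen, Li, Zhang, and Zhao \cite{CLZZ}
conjectured that it is faithful. Both conjectures were disproved in \cite{CT}.
Our theorems give the global dimension at which they first fail.

\begin{corollary}\label{cor:conjectures}
These two conjectures and the Boundedness Conjecture hold for all
finite-dimensional algebras of global dimension at most two. Over every field,
all three fail for an algebra of rank four and global dimension three.
\end{corollary}

To prove Theorem~\ref{thm:two}, we tilt $\Amod$ twice in the sense of Happel,
Reiten, and Smal\o\ \cite{HRS}, and reach a heart on which $\Hom(P,-)$ is exact.
Iterated tilts have been used for tilting objects in \cite{FMT}. Kuznetsov,
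Liu, and Perry \cite{KLP} lower the amplitude of a projection functor by one by
tilting a noetherian heart, and they point out that the new heart need not be
noetherian. For a presilting complex the last tilt needs no finiteness
assumption, so two tilts are available. The main step is to show that the
second heart has finite length when $P$ has full rank.

The proof of Theorem~\ref{thm:three} uses neither geometry nor phantom
categories. We first choose the endomorphism algebra $E$, with all entries of
its Cartan matrix equal to one. We then adjoin arrows, relations, and syzygies
to a quiver until a certain Euler class of $E$-bimodules involves only two
$E$-modules. This allows us to replace $2m$ vertices by two vertices with loops,
and then by four vertices without loops. The use of the Euler class is modelled
on Wall's finiteness obstruction \cite{Wall} and Efimov's version of it for
differential graded categories \cite{Efimov}. The removal of loops is related to
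the realization of finitely presented algebras as universal localizations by
Neeman, Ranicki, and Schofield \cite{NRS}. We do not use the results of these
three papers.

Section~2 constructs the heart, and Section~3 proves Theorem~\ref{thm:two}.
Section~4 introduces the Euler class and adjusts it. Section~5 passes to two
vertices, and Section~6 passes to four and proves Theorem~\ref{thm:three}.
Section~7 deduces the corollaries and records the cases that we leave open.

\section{Two tilts of the module category}

In this section and the next, $P\in\Kb(\proj A)$ is a basic presilting complex,
and morphisms are taken in the Hom-finite category $\cD=\Db(\Amod)$. A
\emph{heart} is the heart $\cH$ of a bounded t-structure on $\cD$. We write
$H^i_\cH$ for its cohomology functors and $H^i$ for ordinary cohomology. If
$(\cT,\cF)$ is a torsion pair in $\cH$, then the objects $C$ admitting a
triangle
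\[
  Y'[1]\longrightarrow C\longrightarrow Y''\longrightarrow Y'[2],
  \qquad Y'\in\cF,\quad Y''\in\cT,
\]
form another heart, the \emph{tilt} of $\cH$; see \cite[Chapter~I]{HRS} and
\cite[Section~2]{Bridgeland}.

We say that $P$ has \emph{amplitude at most $d$ on $\cH$} if $\Hom(P,Y[i])=0$
for all $Y\in\cH$ and $i\notin[0,d]$. In this case $H^i_\cH(P)=0$ for $i>0$,
since $P$ maps nontrivially to a shift of its top cohomology object.

\begin{lemma}\label{lem:tilt}
Suppose that $P$ has amplitude at most $d\ge1$ on $\cH$, and that $d=1$ or $\cH$
is noetherian. Then
\[
  \cF=\{Y\in\cH\mid\Hom(P,Y)=0\}
\]
is the torsion-free class of a torsion pair in $\cH$, and $P$ has amplitude at
most $d-1$ on the tilt.
\end{lemma}

\begin{proof}
Put $P_0=H^0_\cH(P)$, so that $\Hom(P,-)=\Hom(P_0,-)$ on $\cH$. Let $\cT$
consist of the objects having a finite filtration by quotients of $P_0$. Then
$\Hom(\cT,\cF)=0$. The truncation triangle of $P$ gives an exact sequence
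\[
  \Hom(P,P[d])\longrightarrow\Hom(P,P_0[d])\longrightarrow
  \Hom\bigl(P,(\tau^{\cH}_{<0}P)[d+1]\bigr).
\]
The first term vanishes because $P$ is presilting, and the last by the amplitude
bound. The functor $\Hom(P,-[d])$ is right exact on $\cH$, so
\begin{equation}\label{eq:top}
  \Hom(P,Y[d])=0\qquad(Y\in\cT).
\end{equation}

For $Y\in\cH$, let $tY\in\cT$ be the image of the evaluation map
$P_0\otimes_k\Hom(P_0,Y)\to Y$. Define subobjects of $Y$ by $Y_1=tY$ and
$Y_{j+1}/Y_j=t(Y/Y_j)$. If $\cH$ is noetherian, this chain stabilizes, and then
$Y_j\in\cT$ and $Y/Y_j\in\cF$ for large $j$. If $d=1$, the map
$\Hom(P,tY)\to\Hom(P,Y)$ is onto and $\Hom(P,tY[1])=0$ by \eqref{eq:top}, so
already $Y/tY\in\cF$. In both cases $(\cT,\cF)$ is a torsion pair.

The functor $\Hom(P,-[i])$ vanishes for $i\notin[0,d-1]$ on $\cT$ by
\eqref{eq:top}, and on $\cF[1]$ by the definition of $\cF$. Hence it vanishes on
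the tilt.
\end{proof}

From now until the end of Section~3, $P$ is concentrated in degrees $-2,-1,0$.

\begin{proposition}\label{prop:heart}
There is a heart $\cC$ such that, for every $C\in\cC$,
\begin{enumerate}
  \item $\Hom(P,C[i])=0$ for $i\ne0$;
  \item $H^i(C)=0$ for $i\notin[-2,0]$;
  \item if $\Hom(P,C)=0$, then also $H^0(C)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $P$ has amplitude at most two on the noetherian heart $\Amod$.
Lemma~\ref{lem:tilt} gives a heart $\cB$ on which it has amplitude at most one.
Objects of $\cB$ have ordinary cohomology in degrees $-1$ and $0$ only. Applying
the lemma to $\cB$ gives a torsion pair $(\cT,\cF)$ in $\cB$ whose tilt $\cC$
satisfies (1) and (2).

By (1), the functor $\Hom(P,-)$ is exact on $\cC$. Take an exact sequence
$0\to Y'[1]\to C\to Y''\to0$ in $\cC$ with $Y'\in\cF$ and $Y''\in\cT$. If
$\Hom(P,C)=0$, then $Y''\in\cT\cap\cF=0$. Thus $C\in\cB[1]$, which proves (3).
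\end{proof}

Fix such a heart $\cC$. By property (1) there are natural isomorphisms
\begin{equation}\label{eq:exact}
  \Hom(P,Y)\cong\Hom(P,H^0_\cC(Y))\qquad(Y\in\cD).
\end{equation}
We use the Euler pairing $\chi(Q,Y)=\sum_i(-1)^i\dim_k\Hom(Q,Y[i])$ between
$K_0(\proj A)$ and $K_0(\cD)$.

\begin{corollary}\label{cor:independent}
The classes of the indecomposable summands $P_1,\dots,P_m$ of $P$ are linearly
independent in $K_0(\proj A)$.
\end{corollary}

\begin{proof}
Fix $i$. Let $f\colon P'\to P_i$ be the map whose components run through bases
of the spaces $\rad(P_j,P_i)$, $1\le j\le m$, and let $C_i$ be the cokernel of
$H^0_\cC(f)$. By exactness and \eqref{eq:exact},
\[
  \Hom(P_j,C_i)\cong\Hom(P_j,P_i)/\rad(P_j,P_i).
\]
Hence the matrix $\bigl(\chi(P_j,C_i)\bigr)$ is diagonal with positive diagonal
entries.
\end{proof}

\section{The full-rank question in projective dimension two}

The category
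\[
  \cN=\{N\in\cC\mid\Hom(P,N)=0\}
\]
is a Serre subcategory of $\cC$. We shall show that it vanishes when $P$ has
full rank. We start with a variant of the Harada--Sai lemma.

\begin{lemma}\label{lem:chains}
Let $N_1\to N_2\to\cdots$ or $N_1\leftarrow N_2\leftarrow\cdots$ be a sequence
of monomorphisms in $\cC$ between objects of $\cN$. If the total dimensions of
$H^*(N_j)$ are bounded, then all but finitely many of the maps are isomorphisms.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:heart}, $N_j$ has cohomology in degrees $-2$ and $-1$
only. Let $M_j$ be the truncation $\tau_{\ge-2}$ of its minimal projective
resolution. This is a two-term complex of modules, isomorphic to $N_j$ in $\cD$,
whose term in degree $-1$ is the projective cover of $H^{-1}(N_j)$. Hence the
total dimensions of the $M_j$ are bounded. We represent the given morphisms by
chain maps between the $M_j$.

In the ascending case, let $M_\infty$ be the colimit of these complexes. It is
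finite-dimensional, so $M_j\to M_\infty$ is surjective for large $j$. For such
$j$, the kernel of this map vanishes in $M_l$ for some $l>j$. Thus
$M_j\to M_l$ factors as
\[
  M_j\longrightarrow M_\infty\longrightarrow M_l,
\]
and the second map is a section of $M_l\to M_\infty$. It follows that
$M_j\to M_\infty$ is a split epimorphism for all large $j$. In particular
$M_\infty\in\cC$. The displayed composite is a monomorphism in $\cC$, so
$M_j\to M_\infty$ is one too. It is therefore an isomorphism in $\cC$ for all
large $j$.

In the descending case, apply the colimit argument to the $k$-dual complexes and
dualize back. We obtain compatible maps $M_\infty\to M_j$ which are split
monomorphisms for large $j$. Moreover, for large $j$ some $M_l\to M_j$ with
$l>j$ factors through $M_\infty\to M_j$. As subobjects of $N_j$ in $\cC$, we
then have $M_\infty\subseteq N_{l'}\subseteq N_l\subseteq M_\infty$ for all
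$l'\ge l$.
\end{proof}

\begin{proposition}\label{prop:length}
If $|P|=n(A)$, then every object of $\cC$ has finite length, and $\cN=0$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:independent}, the summands of $P$ span
$K_0(\proj A)\otimes\mathbb Q$. For $N\in\cN$ we therefore have $\chi(Q,N)=0$
for every projective module $Q$. This means that $H^{-2}(N)$ and $H^{-1}(N)$
have the same composition factors, so
\begin{equation}\label{eq:balanced}
  [N]=0\text{ in }K_0(\cD),
  \qquad
  \dim_kH^{-2}(N)=\dim_kH^{-1}(N).
\end{equation}

Let $N\in\cN$ be a subobject of $C\in\cC$. Since $H^{-3}(C/N)=0$, the map
$H^{-2}(N)\to H^{-2}(C)$ is injective. By \eqref{eq:balanced}, the total
dimension of $H^*(N)$ is at most $2\dim_kH^{-2}(C)$. Lemma~\ref{lem:chains} now
shows that the subobjects of $C$ lying in $\cN$ satisfy both chain conditions.
In particular, objects of $\cN$ have finite length.

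We prove that any $C\in\cC$ has finite length by induction on
$\dim_k\Hom(P,C)$. Let $C'$ be the image of the evaluation map
$H^0_\cC(P)\otimes_k\Hom(P,C)\to C$. Then $C/C'\in\cN$, and $C'$ has no nonzero
quotient in $\cN$. Let $N$ be maximal among the subobjects of $C'$ lying in
$\cN$. It suffices to treat $C''=C'/N$, which has no nonzero subobject or
quotient in $\cN$. If $C''$ is neither zero nor simple, it is an extension of
two nonzero objects, and $\Hom(P,-)$ is nonzero on both. By exactness the
induction hypothesis applies to both, so $C''$ has finite length.

Consequently $K_0(\cD)=K_0(\cC)$ is free on the simple objects of $\cC$, and a
nonzero object of $\cC$ has nonzero class. By \eqref{eq:balanced}, $\cN=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Linear independence is Corollary~\ref{cor:independent}, and a basic silting
complex has $n(A)$ summands. Suppose that $|P|=n(A)$, and let
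$Y\in\Kb(\proj A)$. We show that $Y\in\thick P$.

After a shift, $H^i_\cC(Y)=0$ for $i>0$. By Proposition~\ref{prop:heart}(2),
there is $d\ge0$ such that $\Hom(Y,C[i])=0$ for all $C\in\cC$ and $i>d$. We use
induction on $d$. Complete a right $\add P$-approximation of $Y$ to a triangle
\[
  Y'\longrightarrow P'\longrightarrow Y\longrightarrow Y'[1].
\]
By \eqref{eq:exact}, the cokernel of $H^0_\cC(P')\to H^0_\cC(Y)$ lies in $\cN$,
so it is zero by Proposition~\ref{prop:length}. Hence $H^i_\cC(Y')=0$ for $i>0$.
If $d=0$, it follows that $\Hom(Y,Y'[1])=0$, and $Y$ is a summand of $P'$. If
$d\ge1$, then $\Hom(Y',C[i])$ embeds in $\Hom(Y,C[i+1])=0$ for $i\ge d$, and the
induction hypothesis applies to $Y'$. Thus $P$ is silting.

For the statement on modules, take for $P$ a minimal projective resolution of
the basic representative of $T$.
\end{proof}

\section{Cell systems and their Euler classes}

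We turn to Theorem~\ref{thm:three}. Fix $k$ and $m\ge2$. Paths are composed from
right to left. The auxiliary quivers below are finite, but they may have
oriented cycles, and the algebras they present may be infinite-dimensional.

\subsection{The endomorphism algebra}

Let $\Gamma$ be the algebra with vertices $p_i,s_i$ for $1\le i\le m$, arrows
\[
  \pi_i\colon p_i\to s_i,
  \qquad
  \iota_{ij}\colon s_j\to p_i\quad(j\ne i),
\]
and relations $\pi_i\iota_{ij}=0$. A basis of $\Gamma$ consists of the vertex
idempotents $e_v$, the arrows, and the paths $\iota_{ij}\pi_j$. The radical of
$\Gamma e_{p_i}$ is isomorphic to $\Gamma e_{s_i}$, and the radical of
$\Gamma e_{s_j}$ is the sum of the simple modules at the $p_i$ with $i\neq j$.
Hence $\Gamma$ has global dimension two. Put
\[
  e=\sum_ie_{p_i},\qquad X=\Gamma e,\qquad E=\End_\Gamma(X).
\]
Let $\varepsilon_i\in E$ be the projection onto $\Gamma e_{p_i}$. The algebra
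$E$ is basic, and $\dim_k\varepsilon_iE\varepsilon_j=1$ for all $i,j$. Each
$X(v)=e_vX$ is an $E$-module.

\begin{lemma}\label{lem:centralizer}
The action of $\Gamma$ identifies it with $\End_E(X)$, and there are exact
sequences of $E$-modules
\begin{equation}\label{eq:delta}
  0\longrightarrow\bigoplus_{j\ne i}X(s_j)
  \xrightarrow{(\iota_{ij})}X(p_i)
  \xrightarrow{\pi_i}X(s_i)\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The algebra $E=(e\Gamma e)^{\mathrm{op}}$ acts by right multiplication, so the
$X(p_i)=e_{p_i}\Gamma e$ are its indecomposable projective modules. The path
basis shows that \eqref{eq:delta} is exact, that $X(s_i)$ is the simple top of
$X(p_i)$, and that the left term is the socle of $X(p_i)$. Therefore
$\Hom_E(X(p_i),X)=\Gamma e_{p_i}$, while $\Hom_E(X(s_j),X)$ has the basis
$e_{s_j}$, $\iota_{ij}$ $(i\ne j)$ of $\Gamma e_{s_j}$.
\end{proof}

Define an $E$-module and two $E$-bimodules by
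\[
  M=X\oplus eX,\qquad G=\End_k(X),\qquad L=\Hom_k(X,M)=G\oplus eG.
\]
We also use the decomposition $L=Le\oplus L(1-e)$. Since $G=X\otimes_kX^*$,
Lemma~\ref{lem:centralizer} shows that every bimodule endomorphism of $G$ has
the form
\begin{equation}\label{eq:operators}
  g\longmapsto\sum_\nu a_\nu gb_\nu,\qquad a_\nu,b_\nu\in\Gamma.
\end{equation}

\subsection{Cell systems}

A \emph{cell system} consists of the following data.
\begin{enumerate}
  \item A finite quiver $Q$ and a representation $Y$ of $Q$ in
  finite-dimensional $E$-modules.
  \item A finite family of \emph{relations}. A relation is a linear combination
  $r$ of parallel paths which acts as zero on $Y$.
  \item A finite family of \emph{syzygies}. A syzygy is a formal sum
  $\sigma=\sum_\nu a_\nu[r_\nu]b_\nu$, where the $r_\nu$ are among the chosen
  relations, $a_\nu,b_\nu\in kQ$, all terms have the same source and target, and
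  $\sum_\nu a_\nu r_\nu b_\nu=0$ in $kQ$.
\end{enumerate}
The relations need not generate the annihilator of $Y$. We call the vertices,
arrows, relations, and syzygies \emph{cells} of dimension $0,1,2,3$. An
$i$-cochain $\varphi$ assigns a linear map $Y(u)\to Y(v)$ to each $i$-cell from
$u$ to $v$. A $1$-cochain extends uniquely to a derivation
$kQ\to\End_k(Y)$ vanishing on the vertices, again denoted by $\varphi$. The
cochains form a complex of $E$-bimodules $C^0\to C^1\to C^2\to C^3$, with
\[
  (d^0\varphi)(x)=x\varphi(u)-\varphi(v)x,\quad
  (d^1\varphi)(r)=\varphi(r),\quad
  (d^2\varphi)(\sigma)=\sum_\nu a_\nu\varphi(r_\nu)b_\nu
\]
for an arrow $x\colon u\to v$, a relation $r$, and a syzygy $\sigma$. Any
syzygy, whether or not it has been chosen as a cell, \emph{induces} a bimodule
map on $C^2/\operatorname{im}d^1$ by the last formula.

We have $H^0(C)=\End_{kQ}(Y)$. The system is \emph{exact} if the natural map
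$E\to H^0(C)$ is bijective and $H^i(C)=0$ for $i>0$. Its \emph{Euler class} is
$\sum_i(-1)^i[C^i]$, taken in the \emph{split} Grothendieck group of
finite-dimensional $E$-bimodules. By the Krull--Schmidt theorem, two bimodules
with the same class in this group are isomorphic.

\begin{proposition}\label{prop:seed}
There is an exact cell system with Euler class
\begin{equation}\label{eq:class}
  (2-4m)[G]+(2m-1)[L]+[Le].
\end{equation}
Its quiver is obtained from that of $\Gamma$ by adding arrows, and its
representation is $X$, with the new arrows acting as zero.
\end{proposition}

\begin{proof}
Write $\cl uv=[\Hom_k(X(u),X(v))]$, and extend this notation bilinearly to
integral combinations of vertices. Put
\[
  p=\sum_ip_i,\qquad s=\sum_is_i,\qquad\delta_i=p_i-s.
\]
Start with the quiver and relations of $\Gamma$, and no syzygies. As $\Gamma$
has global dimension two, these cells index the terms of its minimal bimodule
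resolution \cite{BK}. The cochain complex thus computes $\Ext^*_\Gamma(X,X)$.
Since $X$ is projective, the system is exact. Its Euler class is
\begin{align}
  &\cl ss+\sum_i\bigl(\cl{p_i}{p_i}-\cl{p_i}{s_i}-\cl{s-s_i}{p_i}\bigr)
  \notag\\
  &\qquad=\cl ss+\sum_i\cl{s_i+\delta_i}{\delta_i}
  +\sum_i\cl{\delta_i}{s-s_i}.\label{eq:initial}
\end{align}

For a vertex $v$ and an index $i$, consider two operations. In both, the new
arrows act as zero.
\begin{enumerate}[label=\textnormal{(\alph*)}]
  \item Add arrows $z_j\colon v\to s_j$ for $j\ne i$, the relation
  $r=\sum_j\iota_{ij}z_j$, and the syzygy
  $\pi_i[r]-\sum_j[\pi_i\iota_{ij}]z_j$.
  \item Add an arrow $z\colon s_i\to v$, the relation $r=z\pi_i$, and the
  syzygies $[r]\iota_{ij}-z[\pi_i\iota_{ij}]$ for $j\ne i$.
\end{enumerate}
Each operation adds a direct summand to the cochain complex, in degrees $1,2,3$.
This summand is obtained from \eqref{eq:delta} by applying $\Hom_k(X(v),-)$ in
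case (a), and $\Hom_k(-,X(v))$ in case (b). Hence exactness is preserved, and
the Euler class increases by $\cl v{\delta_i}$ or $\cl{\delta_i}v$,
respectively.

The combinations $2p-s_i-\delta_i=(2p-p_i)+(s-s_i)$ and $s+s_i$ have nonnegative
coefficients. We may therefore add
\[
  \sum_i\cl{2p-s_i-\delta_i}{\delta_i}+\sum_i\cl{\delta_i}{s+s_i}
\]
to \eqref{eq:initial}. Since $\sum_i\delta_i=p-ms$, the result is
\begin{multline*}
  \cl ss+2\cl p{p-ms}+2\cl{p-ms}s\\
  =2\cl pp+(2-2m)\cl ps+(1-2m)\cl ss.
\end{multline*}
This equals \eqref{eq:class}, because $[G]=\cl{p+s}{p+s}$,
$[L]=\cl{p+s}{2p+s}$, and $[Le]=\cl p{2p+s}$.
\end{proof}

\section{From many vertices to two}

We first merge all vertices into one. This leaves cohomology in degree two,
whose isomorphism class is determined by \eqref{eq:class}.

\begin{lemma}\label{lem:one-vertex}
There is a cell system with one vertex, representation space $X$, linearly
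independent relations, and no syzygies, with the following properties. Here $F$
is its path algebra and $I$ is the ideal generated by its relations.
\begin{enumerate}
  \item The image of $F$ in $\End_k(X)$ is $\Gamma$, and some $\hat e\in F$
  acts as $e$ and satisfies $\hat e-\hat e^2\in I$.
  \item $H^0(C)=E$, $H^1(C)=0$, and, for some integer $\theta\ge2m$,
  \[
    [H^2(C)]=\theta[G]-(2m-1)[L]-[Le].
  \]
  \item Every bimodule map $H^2(C)\to G$ is induced by a syzygy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the algebra defined by the quiver and relations of
Proposition~\ref{prop:seed}. It is a finitely presented $k$-algebra. Write
$\Lambda=F/I$, where $F$ is free on $n_1$ generators and $I$ is generated by
$n_2$ linearly independent elements. The nonzero ideal $I$ is
infinite-dimensional, so after adding redundant relations we may assume that
$n_2\ge n_1$. This defines the cell system. Property (1) holds with $\hat e$ any
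lift of $e\in\Lambda$.

Each of our two presentations of $\Lambda$ gives the standard exact sequence
\begin{equation}\label{eq:partial}
  \Pi_2\longrightarrow\Pi_1\longrightarrow\Pi_0
  \longrightarrow\Lambda\longrightarrow0
\end{equation}
in which $\Pi_i$ is the finitely generated projective $\Lambda$-bimodule on the
$i$-cells; see \cite{BK}. Applying $\Hom_{\Lambda\text{-}\Lambda}(-,G)$ to
$\Pi_\bullet$ gives $C^0\to C^1\to C^2$. For any sequence \eqref{eq:partial}
with finitely generated projective terms, define $C^0\to C^1\to C^2$ in this
way, and let $J$ be the cokernel of the last map. Call the sequence \emph{good}
if every $E$-bimodule map $J\to G$ is evaluation at an element of
$\ker(\Pi_2\to\Pi_1)$.

The sequence coming from Proposition~\ref{prop:seed} is good. Indeed, $d^2$
identifies $J$ with $C^3$, a direct sum of summands $e_vGe_u$ of $G$. Each
component of $d^2$ is an evaluation of the required kind, and
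\eqref{eq:operators} gives all other maps.

Two surjections $f\colon\Pi\to Z$ and $f'\colon\Pi'\to Z$ from projective
bimodules give maps $(f,0)$ and $(0,f')$ which differ by an automorphism of
$\Pi\oplus\Pi'$. Apply this form of Schanuel's lemma successively in degrees
$0,1,2$. It shows that our two sequences become isomorphic after adding to each
a contractible complex of finitely generated projectives in degrees $0,1,2$ and
a finitely generated projective in degree two. Such additions do not change
$H^0(C)$, $H^1(C)$, or the class
\[
  [C^0]-[C^1]+[C^2]-[J].
\]
They also preserve and reflect goodness. To see this, note that for $\Pi$
finitely generated projective, every $E$-bimodule map
$\Hom_{\Lambda\text{-}\Lambda}(\Pi,G)\to G$ is evaluation at an element of
$\Pi$. This is \eqref{eq:operators} if $\Pi$ is free of rank one, and the
general case follows by additivity.

For the presentation $F/I$ we conclude that $H^0(C)=E$, that $H^1(C)=0$, and
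that $(1-n_1+n_2)[G]-[H^2(C)]$ equals \eqref{eq:class}. This proves (2) with
$\theta=n_2-n_1+4m-1$.

By goodness, every bimodule map $H^2(C)\to G$ is evaluation at a formal sum
$\sum a_\nu[r_\nu]b_\nu$ with zero image in $\Pi_1$. The natural map
$I/I^2\to\Pi_1$ is injective \cite{BK}, so $\sum a_\nu r_\nu b_\nu\in I^2$.
Subtracting terms $a[r]b$ with $a\in I$ turns the formal sum into a syzygy. It
does not change the evaluation, since $I$ annihilates $X$. This proves (3).
\end{proof}

One further vertex suffices to remove the remaining cohomology.

\begin{proposition}\label{prop:two-vertices}
There is an exact cell system with two vertices $0$ and $\infty$, carrying $X$
and $M$, such that:
\begin{enumerate}
  \item all arrows and relations start at $0$;
  \item the relations are linearly independent;
  \item every syzygy has the form $\sum w[r]-\sum[\rho]b$, where the relations
  $r$ and the coefficients $b$ go from $0$ to $0$, and the relations $\rho$ and
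  the coefficients $w$ go from $0$ to $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We modify the system of Lemma~\ref{lem:one-vertex} in four steps.

\emph{Step 1: new loops.}
For $1\le l\le\theta$, add loops $z_l,z_l'$ acting as zero, and the relation
$r_l'=(1-\hat e)z_l'$. This adds to the cochain complex $\theta$ copies of
\[
  G\oplus G\longrightarrow G,\qquad(g,g')\longmapsto(1-e)g',
\]
in degrees $1$ and $2$. The first cohomology becomes
$(G\oplus eG)^\theta=L^\theta$. The second cohomology, which we now call $J$,
gains the summand $(eG)^\theta$. Thus $[J]=c[L]-[Le]$ with $c=\theta-2m+1\ge1$,
and so
\begin{equation}\label{eq:J}
  J\cong L(1-e)\oplus L^{c-1}.
\end{equation}
Write $\hat e-\hat e^2=\sum_\nu a_\nu r_\nu b_\nu$ in terms of the old
relations. The syzygy $\hat e[r_l']-\sum_\nu a_\nu[r_\nu]b_\nu z_l'$ induces the
projection of $J$ onto the $l$th copy of $eG$. By \eqref{eq:operators} and
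Lemma~\ref{lem:one-vertex}(3), every bimodule map $J\to G$ is therefore induced
by a syzygy.

\emph{Step 2: the second vertex.}
Add the vertex $\infty$ with space $M=X\oplus eX$, and arrows
$w_1,w_2\colon0\to\infty$ acting by $\xi\mapsto(\xi,0)$ and
$\xi\mapsto(0,e\xi)$. Add the relations
\[
  \rho_0=w_2(1-\hat e),\qquad
  \rho_l=w_1z_l+w_2z_l'\quad(1\le l\le\theta).
\]
The cochains supported on these new cells form a subcomplex
\[
  \End_k(M)\longrightarrow L^2\longrightarrow L\oplus L^\theta,
\]
whose quotient is the complex of Step~1. The first map is injective with image
$L\oplus Le$, and the second sends $(g_1,g_2)$ to $(g_2(1-e),0)$. So the only
cohomology of the subcomplex is $Le\oplus L^\theta$, in degree two. The
connecting map takes the first cohomology of Step~1 isomorphically onto
$L^\theta$. For the enlarged system we obtain $H^0(C)=E$, $H^1(C)=0$, and an
exact sequence
\begin{equation}\label{eq:H2}
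  0\longrightarrow Le\longrightarrow H^2(C)\longrightarrow J\longrightarrow0.
\end{equation}
Here $Le$ is represented by cochains supported on $\rho_0$.

\emph{Step 3: syzygies.}
A bimodule map $J\to L$ has the form $w_1f_1+w_2f_2$ with bimodule maps
$f_i\colon J\to G$. By Step~1 it is induced by a syzygy from $0$ to $\infty$
involving only relations from $0$ to $0$. Choose such syzygies
$\sigma_1,\dots,\sigma_c$ inducing the components of \eqref{eq:J}, with
$\sigma_1$ corresponding to $L(1-e)$. The syzygy
\[
  \tau=[\rho_0]\hat e^2-\sum_\nu w_2a_\nu[r_\nu]b_\nu\hat e
\]
induces a map $H^2(C)\to Le$ which is the identity on the left term of
\eqref{eq:H2}. Hence $\sigma_1+\tau,\sigma_2,\dots,\sigma_c$ induce an
isomorphism $H^2(C)\to L^c$. Adding them as $3$-cells gives an exact system
satisfying (1) and (2).

\emph{Step 4: one-sided coefficients.}
It remains to remove the terms $w[r]b$ from these $c$ syzygies, where $r$ goes
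from $0$ to $0$. For each such term, add an arrow $y\colon0\to\infty$ acting as
$w$, the relations $\alpha=y-w$ and $\beta=yr$, and the syzygy $y[r]-[\beta]$.
Replace the term by $[\beta]b-[\alpha]rb$, which has the same value in the path
algebra.

The old cochain complex is isomorphic to the subcomplex defined by
$\varphi(y)=\varphi(w)$ in degree one, by $\varphi(\alpha)=0$ and
$\varphi(\beta)=w\varphi(r)$ in degree two, and by vanishing on the new syzygy
in degree three. The quotient is a split exact sequence $L\to L^2\to L$. Thus
exactness is preserved. Since $y$ is a new arrow and $r$ is not a scalar, the
relations remain linearly independent. After finitely many such replacements,
(3) holds.
\end{proof}

\section{The counterexample with four simple modules}

Consider the quiver
\[
  0\xrightarrow{\ U\ }1\xrightarrow{\ V\ }2\xrightarrow{\ W\ }3
\]
with finite-dimensional arrow spaces $U,V,W$, together with spaces of relations
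$R\subseteq V\otimes U$ and $R'\subseteq W\otimes V$. Put
\[
  \Sigma(R,R')=(W\otimes R)\cap(R'\otimes U)\subseteq W\otimes V\otimes U.
\]
An element $\sum w\otimes r=\sum r'\otimes u$ of this space defines the syzygy
$\sum w[r]-\sum[r']u$. A cell system is \emph{quadratic} if its arrows,
relations, and syzygies are bases of such spaces $U,V,W$, of $R,R'$, and of a
subspace $\Sigma\subseteq\Sigma(R,R')$. We regard its cochains as linear maps on
these spaces.

\begin{lemma}\label{lem:quadratic}
There is an exact quadratic cell system whose representation has the spaces
$(X,X,X,M)$, and in which $U$ and $V$ each contain an element $1$ acting as the
identity of $X$.
\end{lemma}

\begin{proof}
Take the system of Proposition~\ref{prop:two-vertices}. Let $F_\ell$ and
$F'_\ell$ be the spans of the paths with at most $\ell$ loops from $0$ to $0$
and from $0$ to $\infty$, respectively. Choose $\ell\ge1$ such that these spaces
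contain all relations and all coefficients of the syzygies. Set
\[
  U=F_\ell,\qquad V=F_1,\qquad W=F'_\ell,
\]
with their given actions. Let $Z\subseteq V\otimes U$ and
$Z'\subseteq W\otimes V$ be the kernels of multiplication. They have the bases
\begin{equation}\label{eq:moves}
  x\otimes u-1\otimes xu
  \qquad\text{and}\qquad
  w\otimes x-wx\otimes1,
\end{equation}
where $x$ is a loop and $u,w$ are paths with fewer than $\ell$ loops. Let $R$ be
spanned by $Z$ and the tensors $1\otimes r$, and $R'$ by $Z'$ and the tensors
$\rho\otimes1$, where $r$ and $\rho$ run through the old relations. These
tensors are linearly independent modulo $Z$ and $Z'$.

The kernel of multiplication on $W\otimes V\otimes U$ is
$W\otimes Z+Z'\otimes U$. Indeed, any two factorizations of a path into three
pieces of the permitted lengths are connected by the moves \eqref{eq:moves}.
Hence for each old syzygy $\sigma=\sum w[r]-\sum[\rho]b$ there are
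$\zeta\in W\otimes Z$ and $\zeta'\in Z'\otimes U$ such that
\[
  \omega_\sigma:=\sum w\otimes1\otimes r+\zeta
  =\sum\rho\otimes1\otimes b+\zeta'.
\]
Take the elements $\omega_\sigma\in\Sigma(R,R')$ as the new syzygies.

We embed the old cochain complex in the new one. In degree zero, send $(g,h)$ to
$(g,g,g,h)$. In degree one, restrict a derivation to $U,V,W$. In degree two, use
the old values on $1\otimes r$ and $\rho\otimes1$, and zero on $Z$ and $Z'$. In
degree three, use the identity. This is a chain map.

By \eqref{eq:moves} and induction on the length of paths, a new $1$-cochain
$\varphi$ is freely determined by its values on the loops in $V$, its values on
the old arrows in $W$, and the data
\[
  \varphi(1_U),\qquad\varphi(1_V),\qquad
  d^1\varphi|_Z,\qquad d^1\varphi|_{Z'}.
\]
It comes from a derivation exactly when these last four vanish. The quotient
complex is therefore
\[
  G^2\longrightarrow G^2\oplus D\longrightarrow D,
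  \qquad D=\Hom_k(Z,G)\oplus\Hom_k(Z',L),
\]
with the inclusion and the projection as differentials. It is acyclic, so the
new system is exact. Finally, the $\omega_\sigma$ are linearly independent,
because $d^2$ is surjective and $(d^2\varphi)(\omega)$ is linear in $\omega$.
\end{proof}

The algebra with relations $R$ and $R'$ has the whole of $\Sigma(R,R')$ as its
space of syzygies. We must therefore eliminate those that we have not chosen.

\begin{lemma}\label{lem:all-syzygies}
The system in Lemma~\ref{lem:quadratic} can be chosen so that
$\Sigma=\Sigma(R,R')$ and some arrow acts as zero.
\end{lemma}

\begin{proof}
Start with any system as in Lemma~\ref{lem:quadratic}. Let $\bar R$ be a copy of
the vector space $R$. We use a bar for the isomorphisms $R\to\bar R$ and
$W\otimes R\to W\otimes\bar R$. Enlarge the first two arrow spaces to
\[
  U_+=U\oplus ku_0,\qquad V_+=V\oplus kt\oplus\bar R,
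\]
where $u_0$ and $\bar R$ act as zero and $t$ acts as the identity. Let $R_+$ be
spanned by
\begin{equation}\label{eq:new-relations}
  r+\bar r\otimes u_0,\qquad\bar r\otimes1,\qquad
  t\otimes u_0,\qquad(t-1)\otimes1\qquad(r\in R),
\end{equation}
and put $R'_+=R'\oplus\bar\Sigma$. All these relations act as zero.

An element of $W\otimes R_+$ has the form
\[
  \omega+\bar\omega\otimes u_0+\bar\eta\otimes1
  +w\otimes t\otimes u_0+w'\otimes(t-1)\otimes1,
\]
with $\omega,\eta\in W\otimes R$ and $w,w'\in W$. Suppose that it lies in
$R'_+\otimes U_+$. Its component with middle factor $t$ must vanish, so
$w=w'=0$. Its component with middle factor in $\bar R$ shows that
$\omega,\eta\in\Sigma$. These conditions are also sufficient. Hence
\[
  \Sigma(R_+,R'_+)=
  \{\omega+\bar\omega\otimes u_0\mid\omega\in\Sigma\}
  \oplus(\bar\Sigma\otimes1).
\]
Take this whole space as the space of syzygies.

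Consider the cochains which vanish on $u_0$, $t-1$, and $\bar R$ in degree one,
on $\bar\Sigma$ and the last three families in \eqref{eq:new-relations} in
degree two, and on $\bar\Sigma\otimes1$ in degree three. Together with $C^0$,
they form a subcomplex isomorphic to the old complex. For a $1$-cochain
$\varphi$ we have
\begin{gather*}
  (d^1\varphi)(\bar r\otimes1)=\varphi(\bar r),\qquad
  (d^1\varphi)(t\otimes u_0)=\varphi(u_0),\\
  (d^1\varphi)((t-1)\otimes1)=\varphi(t-1).
\end{gather*}
For a $2$-cochain $\psi$ vanishing on these three families, we have
$(d^2\psi)(\bar\eta\otimes1)=-\psi(\bar\eta)$ for all $\eta\in\Sigma$. These
formulas show that the quotient complex is acyclic. Thus the new system is
exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take a system as in Lemma~\ref{lem:all-syzygies}. Let $A$ be the algebra given
by its quiver and relations, and let $T=(X,X,X,M)$ be its representation. Then
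$A$ is connected and triangular of rank four, so its global dimension is at most
three.

Let $S=k^4$ be the span of the vertices. The Koszul complex, with terms
$A\otimes_SK_i\otimes_SA$ for
\[
  K_0=S,\quad K_1=U\oplus V\oplus W,\quad K_2=R\oplus R',\quad
  K_3=\Sigma(R,R'),
\]
is a projective bimodule resolution of $A$. Indeed, exactness can be tested
after applying $-\otimes_AS$. It then amounts to the definition of $e_2Ae_0$ and
$e_3Ae_1$, together with the exact sequence
\[
  0\to\Sigma(R,R')\to W\otimes R\to\bigl((W\otimes V)/R'\bigr)\otimes U
  \to e_3Ae_0\to0.
\]
Applying $\Hom_{A\text{-}A}(-,\End_k(T))$ to this resolution gives the cochain
complex of our system. Since the system is exact,
\[
  \End_A(T)=E,\qquad\Ext_A^r(T,T)=0\quad(r>0).
\]

Put $T_i=\varepsilon_iT$. These modules are pairwise non-isomorphic because $E$
is basic, and $\Hom_A(T_i,T_j)=\varepsilon_jE\varepsilon_i$ is one-dimensional.
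Since $\dim_k\varepsilon_iX=m+1$ and $\dim_k\varepsilon_ieX=m$, each $T_i$ has
dimension vector
\[
  (m+1,\ m+1,\ m+1,\ 2m+1).
\]
The global dimension is finite, so the $T_i$ all have the same class in
$K_0(\proj A)$. Hence no two of them are summands of the same tilting module. By
Theorem~\ref{thm:two}, at most one of them has projective dimension less than
three. In particular, $A$ has global dimension three. To obtain $m$ modules
which all have projective dimension three, carry out the construction for $m+1$
and discard one module.
\end{proof}

\section{Other ranks and the self-orthogonality conjectures}

For a nonzero $A$-module $Y$, consider the one-point extension
\[
  A[Y]=\begin{pmatrix}A&Y\\0&k\end{pmatrix}.
\]
It has rank $n(A)+1$, and it is connected and triangular if $A$ is. Extension by
zero takes projective resolutions over $A$ to projective resolutions over
$A[Y]$. It therefore preserves projective dimensions, extension groups, and
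equality of classes in $K_0(\proj)$. The new indecomposable projective module
$P_Y$ restricts to $Y$ over $A$, so
\begin{equation}\label{eq:one-point}
  \Ext^r_{A[Y]}(T,P_Y)\cong\Ext^r_A(T,Y)
\end{equation}
for every $A$-module $T$.

\begin{proof}[Proof of Corollary~\ref{cor:ranks}]
(1) Take $A$ and $T=T_1\oplus\dots\oplus T_m$ from Theorem~\ref{thm:three}, and
perform $n-4$ one-point extensions. The module $T$ remains basic and pretilting
of projective dimension three. It has no tilting completion, since two of its
summands have the same class.

(2) Take $A$ and $T$ from the proof of (1), with rank $n-1$ and $m-1$ summands,
and let $Y=\Hom_k(A,k)$. As $Y$ is injective, \eqref{eq:one-point} shows that
$T\oplus P_Y$ is pretilting over $A[Y]$. As $Y$ is faithful over $A$, the module
$P_Y$ is faithful over $A[Y]$. The module $T\oplus P_Y$ has $m$ summands, and
again two of them have the same class.

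(3) A triangular algebra of rank at most three has global dimension at most two,
so Theorem~\ref{thm:two} applies. For $n\ge4$, use (1) with $m=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjectures}]
Tilting modules are Wakamatsu tilting, and Wakamatsu tilting modules are
faithful. In global dimension at most two, all three conjectures therefore
follow from Theorem~\ref{thm:two}.

Now take the algebra constructed for Theorem~\ref{thm:three} with $m=5$. The
module $T_1\oplus\dots\oplus T_5$ violates the Boundedness Conjecture. The
self-orthogonal module $T_1\oplus\dots\oplus T_4$ has full rank, and by
Lemma~\ref{lem:all-syzygies} it is annihilated by an arrow. It is thus neither
faithful nor Wakamatsu tilting.
\end{proof}

\begin{remark}
We do not know whether $\mathrm{(C_n)}$ can fail for an algebra of rank two or
three. By the results above, such an algebra would not be triangular, and the
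module would have projective dimension at least three. We also do not decide
$\mathrm{(C_{n-1})}$ in projective dimension two. In that case objects of $\cN$
may have nonzero class, so the proof of Proposition~\ref{prop:length} does not
apply.
\end{remark}

\end{document}
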